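\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,times}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Limit laws for diminishing urn models with any number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Urn models, OK Corral, Limiting distribution, Coupling}
\subjclass[2020]{60F05, 60C05, 60J27}

\begin{document}

\begin{abstract}
We determine the limit laws of the final state of diminishing
P\'olya-Eggenberger urns with any number of colors, started with order $N$
balls of each color. The transition matrix need not be balanced,
irreducible, diagonalizable or exactly solvable. Apart from a nondegeneracy
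condition, we assume only that no color is both replenished and depleted by
other colors. In the critical case, where $o(N)$ balls survive, the urn
follows its mean flow from a Gaussian perturbation of the initial state, with
small relative error, down to boundedly many balls. The final state is then
asymptotically a finite mixture of laws on explicit scales
$N^\alpha(\log N)^\beta$. For irreducible OK Corral models we find three
phases, with polynomially, polylogarithmically or boundedly many survivors.
Examples with three colors exhibit random exponents and oscillations in
$\log N$.
\end{abstract}

\maketitle

\begin{quote}
\footnotesize
Nous d\'eterminons les lois limites de l'\'etat final d'une large classe
d'urnes d\'ecroissantes \`a un nombre quelconque de couleurs. Dans le cas
critique, l'urne suit son flot moyen issu d'une perturbation gaussienne de
l'\'etat initial, et l'\'etat final est asymptotiquement un m\'elange fini de
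lois aux \'echelles $N^\alpha(\log N)^\beta$.
\end{quote}

\section{Introduction}

\subsection{Diminishing urn models}

A P\'olya-Eggenberger urn with colors $1,\dots,r$ is governed by an integer
$r\times r$ transition matrix $M$. A ball is drawn uniformly at random, and if
its color is $j$, then row $j$ of $M$ is added to the vector of counts. For
large classes of growing urns, the limit laws can be read off from the
spectrum of $M$, whatever the number of colors \cite{Jan2004}. Hwang, Kuba and
Panholzer \cite{HKP} singled out the \emph{diminishing} urns, which stop when
a color is exhausted, and asked for the law of the final state. They solved
several examples through partial differential equations, and named unknown
boundary values and the extraction of limit laws as the obstacles to going
further. Our aim is a spectral theory for this problem that needs no exact
solution.

Write $A=(a_{ij})=M^{\mathsf T}$ and let $a_j$ be column $j$ of $A$, so that
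a draw of color $j$ changes color $i$ by $a_{ij}$. A nonempty set $I$ of colors
is \emph{absorbing}: the urn stops when some $i\in I$ has at most $w_i$ balls,
where the walls $w_i\ge0$ are fixed integers. The last draw may overshoot, and
we record the resulting integer vector. The other colors are \emph{free}. To
keep a free color $i$ nonnegative, we require that $a_{ij}\ge0$ for $j\ne i$
and that $a_{ii}$, if negative, divides all $a_{ij}$ and the initial count.

A set $U$ of colors is \emph{autonomous} if $a_{ij}=0$ for $i\in U$,
$j\notin U$. Its colors form an urn of their own, with the principal submatrix
$A_U$. Let $U(i)$ be the smallest autonomous set containing $i$. We make three
assumptions.
\begin{description}
\item[(H1)] There is a vector $u>0$ with $u\cdot a_j<0$ for all $j$.
\item[(H2)] For each $i$, the entries $a_{ij}$, $j\neq i$, are all $\ge0$ or
all $\le0$.
\item[(H3)] For no $i\in I$ does $A_{U(i)}$ have a nonnegative null vector
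that is positive on $I\cap U(i)$.
\end{description}
Condition (H1) makes the urn diminishing, since each draw lowers its total
weight. Condition (H2) is void for two colors. Condition (H3) holds if
$\det M\neq0$. It also holds if $M\le0$ and every color is absorbing and can
lose balls. The class thus extends the Types A and B of \cite{HKP} to $r$
colors.

\subsection{Examples}

The following models indicate what was known.

\paragraph{\emph{\textbf{The pills problem.}}}
A drawn pill of $j$ units becomes a pill of $j-1$ units, and we stop when the
pills of $r$ units are gone. The limit laws for $r=2$ and an exact formula for
all $r$ are in \cite{HKP}. Kuba and Panholzer found the limit laws for a family
of triangular $2\times2$ matrices, including sampling without replacement
\cite{KP1}, and exact formul{\ae} for bidiagonal matrices \cite{KP2}.

\paragraph{\emph{\textbf{The OK Corral problem.}}}
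Here $M=\bigl(\begin{smallmatrix}0&-1\\-1&0\end{smallmatrix}\bigr)$ and both
colors are absorbing. Two groups of $N$ gunmen leave order $N^{3/4}$ survivors
\cite{WM,Kin1999}; see \cite{FDP,KV} for refinements and \cite{Kuba} for exact
formul{\ae} in some multicolor variants. The closest predecessor of our work
is that of Turner \cite{Turner}, who obtained this law, and other exponents in
$(\frac12,1)$, from a theorem on planar Markov processes near a saddle point.

\paragraph{\emph{\textbf{The cannibal urn.}}}
In this model a positive fraction of the population survives and the limit is
normal \cite{HKP,Pittel}. Drmota and Javanian \cite{DJ} gave analytic
conditions for normality with two colors. They asked whether conditions can be
stated directly in terms of $M$.

\subsection{The perturbed flow}

We let every ball be drawn at rate one \cite{AK}, which does not affect the
final state. Let $X(t)$ be the vector of counts and $\tau$ the absorption time.
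The initial state is
\begin{equation}\label{start}
 X(0)=x_N=Nx+O(N^{1-\delta}),\qquad x\in(0,\infty)^r,\quad 0<\delta<\tfrac12 .
\end{equation}
The \emph{mean flow} is $m(t)=e^{tA}x$. If it reaches the boundary of the
orthant, then a positive fraction of the balls survives, and one is in the
range of the classical limit theorems for bounded times \cite[Chapter~11]{EK}.
From now on we assume that $x$ is \emph{critical}, meaning that $m(t)>0$ for
all $t\ge0$. This holds for every $x$ in the pills problem, and for equal
groups at the OK Corral. We shall see that
\begin{equation}\label{mean}
 m_i(t)\asymp|m_{U(i)}(t)|\asymp(1+t)^{k_i}e^{-\lambda_it},
 \qquad 0<\lambda_i\le\lambda_j\quad(j\in U(i)),
\end{equation}
where $v_U$ denotes the restriction of a vector $v$ to $U$.

Let $\Pi_\rho$ be the spectral projection of $A$ at $\rho$, which is zero if
$\rho$ is not an eigenvalue. Put $P_j=\sum_{\re\rho\ge-\lambda_j/2}\Pi_\rho$
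and $\ell_j=\lambda_j^{-1}\log N$. With independent Brownian motions $W_j$, we
define a Gaussian vector and the \emph{perturbed flow} by
\begin{equation}\label{flow}
 G_N=\sum_j\int_0^{\ell_j}e^{-sA}P_ja_j\sqrt{m_j(s)}\,dW_j(s),\qquad
 z(t)=e^{tA}\big(x_N+\sqrt N\,G_N\big).
\end{equation}
Let $T$ be the first time at which $z_i\le1$ for some $i\in I$.

Theorem~\ref{Tapprox} states that the urn follows $z$ until it stops.
Theorem~\ref{Tentr} describes the colors of which only boundedly many balls
remain, and Theorem~\ref{Twindow} combines the two. Our main result is
Theorem~\ref{Tmain}. For $x_N=Nx+O(1)$, the urn stops near one of at most $2|I|$
explicit times, and $G_N$ decides which one. At each of these times every color
has a scale $N^\alpha(\log N)^\beta$, and we identify the joint limit law of the
normalized counts. Sections~\ref{Sok} and~\ref{Spills} apply this to the
examples. Each theorem is stated after the derivation that proves it.

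Random initial conditions for fluid limits appear in \cite{BCK,Turner}, and
the selection of different scales by small noise is familiar from heteroclinic
networks \cite{Bakhtin}. The difficulty here is that the colors live on
different scales, and each must be controlled on its own scale down to order
one.

\section{Approximation of the urn}

Throughout, $U$ is a nonempty autonomous set. Restriction to $U$ commutes with
$e^{tA}$ and $\Pi_\rho$, and we keep these symbols on $\R^U$. The constants
$c,C>0$, and those implied by $\lesssim$ and $\asymp$, depend neither on $N$
nor on time. We write $O_P(1)$ for a tight sequence that does not depend on
time, and \emph{whp} for ``with probability tending to one''.

\subsection{Properties of the flow}

The Jordan form gives
\begin{equation}\label{jordan}
 |v|\asymp\sum_\rho|\Pi_\rho v|,\qquad
 |e^{tA}\Pi_\rho v|\lesssim(1+|t|)^re^{t\re\rho}|\Pi_\rho v|\qquad(t\in\R).
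\end{equation}
For fixed $v$ with $\Pi_\rho v\ne0$, we have
$|e^{tA}\Pi_\rho v|\asymp(1+|t|)^ke^{t\re\rho}$ for some $k\ge0$.

\smallskip
\noindent\textbf{Comparison of colors.}
For each $h>0$ there is $c_h>0$ such that every solution of $y'=A_{U(i)}y$
satisfies
\begin{equation}\label{comp}
 \min_{j,\ |s|\le h}y_j(t+s)\ge-c_h|y(t)|
 \quad\Longrightarrow\quad y_i(t)\ge c_h|y(t)|.
\end{equation}
Otherwise, compactness gives a solution that is nonnegative on $[-h,h]$, with
$|y(0)|=1$ and $y_i(0)=0$. Then $0=y_i'(0)=\sum_{j\ne i}a_{ij}y_j(0)$. By (H2),
$y_j(0)=0$ whenever $a_{ij}\neq0$. Iterating gives $y(0)=0$, a contradiction.

Applying \eqref{comp} to $m$ proves \eqref{mean}; the rates are positive
because $(u\cdot m)'\le-c\,u\cdot m$. We also see that a noncritical mean flow
leaves the closed orthant as soon as it touches the boundary.

\smallskip
\noindent\textbf{Stable sets.}
Call $U$ \emph{stable} if $e^{tA_U}A_U\to0$ as $t\to\infty$. Then
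$e^{tA_U}\to\Pi_0$ exponentially fast, and $\Pi_0A_U=0$. If all colors of $U$
are free, then $e^{tA_U}\ge0$, so $m_U(t)\to0$ implies $e^{tA_U}\to0$.

Suppose that $U$ is stable and meets $I$. By (H3), the polyhedron
$\mathcal Q=\{v\ge0:\ v_i\ge1\text{ for }i\in I\cap U\}$ is disjoint from
$\ker A_U$. Disjoint polyhedra have positive distance, so
\begin{equation}\label{gap}
 |v-\Pi_0v|\gtrsim1\qquad(v\in\mathcal Q).
\end{equation}
Moreover, \emph{the urn on such a set $U$ is almost surely absorbed, from any
state $p$}. To see this, continue it along the flow after absorption. It then
equals $e^{tA}p+\sum_j\int_0^te^{(t-s)A}a_j\,d\Xi_j(s)$, where $\Xi_j$ is the
compensated number of draws of color $j$. The supremum $K$ of its second moment
over $[0,t]$ satisfies $K\lesssim1+\sqrt K$, so it is bounded in $L^2$. Its mean
tends to $\Pi_0p$, and on the event of absorption so does the process itself.
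If the complementary event had positive probability, the conditional mean on
that event would also tend to $\Pi_0p$. This would give $\Pi_0p\in\mathcal Q$,
which is impossible.

\smallskip
\noindent\textbf{Size of the perturbed flow.}
We work up to time $H=C_0\log N$, with $C_0$ a large constant. By \eqref{mean}
and \eqref{jordan}, $\E|G_N|^2\lesssim(\log N)^C$. Hence whp $z(0)>0$ and
$|z(t)-Nm(t)|\lesssim N^{1-\delta}e^{Ct}$. The free coordinates cannot vanish
while the absorbing ones are positive. Using (H1) as well, we have whp
\begin{equation}\label{range}
 z\ge0\ \text{ on }[0,T],\qquad c\log N\le T\le H/2 .
\end{equation}
We measure the size of the colors in $U$ by
\[
 b_U(t)=1+\big(\E|z_U(t)|^2\big)^{1/2}.
\]
Both $b_U$ and $|z_U|$ change by a bounded factor in bounded time. Every real
Gaussian variable $\zeta$ with $\E\zeta^2=1$ satisfies
$\Pp\{|\zeta|\le\varepsilon\}\lesssim\varepsilon$. Applying this to the
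coordinate with the largest second moment gives
\begin{equation}\label{anti}
 \Pp\{1+|z_U(t)|\le\varepsilon b_U(t)\}\lesssim\varepsilon .
\end{equation}
For $t\le H$ and $j\in U$ we have the lower bounds
\begin{align}
 b_U(t)&\gtrsim N|m_U(t)|+\sqrt N\,|(e^{tA}a_j)_U|,\label{low}\\
 b_U(t)^2&\gtrsim Nm_j(t)\log N\quad\text{if $(\Pi_\rho a_j)_U\ne0$ for some
 $\rho$ with $\re\rho=-\lambda_j/2$}.\label{lowlog}
\end{align}
Indeed, if $\Pi_\rho x_U\neq0$, then the error term in \eqref{start} changes
$Ne^{tA}\Pi_\rho x_U$ by a relative amount $O(N^{-\delta}(\log N)^C)$. This
accounts for the first term in \eqref{low}. Next,
\[
 b_U(t)^2\ge N\int_0^{\ell_j}|(e^{(t-s)A}P_ja_j)_U|^2m_j(s)\,ds .
\]
The part $s\le1$ controls $N|(e^{tA}P_ja_j)_U|^2$, while
$N|e^{tA}(1-P_j)a_j|^2\lesssim Nm_j(t)\lesssim b_U(t)$. This proves
\eqref{low}. In the case of \eqref{lowlog}, the integrand is
$\gtrsim(1+s)^{k_j}e^{-\lambda_jt}$, which proves that bound too.

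\subsection{The coupling}

Take independent Poisson point processes of unit intensity on $[0,\infty)^2$,
one for each color. Color $j$ is drawn at time $s$ when process $j$ has a point
$(s,y)$ with $y\le X_j(s-)$. Put $\hat X_j(s)=X_j(s-)$ for $s\le\tau$, and
$\hat X_j(s)=Nm_j(s)$ afterwards. Let $\Xi_j$ and $\bar\Xi_j$ be the compensated
numbers of points below the graphs of $\hat X_j$ and of $Nm_j$. These
martingales are orthogonal for distinct colors, and the bracket of
$\Xi_j-\bar\Xi_j$ has density $|\hat X_j-Nm_j|$. Define
\[
 \Lambda(t)=\sum_j\int_0^te^{(t-s)A}a_j\,d\bar\Xi_j,\qquad
 R(t)=\sum_j\int_0^te^{(t-s)A}a_j\,d(\Xi_j-\bar\Xi_j).
\]
By variation of constants, $\tilde X(t)=e^{tA}x_N+\Lambda(t)+R(t)$ equals
$X(t)$ for $t\le\tau$.

\smallskip
\noindent\textbf{Construction of $G_N$.}
Put $\ell_j'=\ell_j-(\log\log N)^2$, $f_j(s)=e^{-sA}P_ja_j$ and
$\Gamma=\sum_j\int_0^{\ell_j'}f_j\,d\bar\Xi_j$. Let $\Sigma$ be the covariance
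matrix of $\Gamma$. The functions $v\cdot f_j$ lie in a fixed
finite-dimensional space that is invariant under shifts. Equivalence of norms
on a unit interval therefore gives
\[
 (v\cdot f_j(s))^2\lesssim\frac{v^{\mathsf T}\Sigma v}{Nm_j(s)}
 \lesssim e^{-c(\log\log N)^2}\,v^{\mathsf T}\Sigma v
 \qquad(v\in\R^r,\ s\le\ell_j').
\]
Thus $f_j(s)$ lies in the range of $\Sigma$, and $\sup|\Sigma^{-1/2}f_j|$ tends
to zero faster than any power of $1/\log N$.

We use Yurinskii's theorem \cite[Chapter~10, Theorem~10]{Pollard} in the
following form. A sum of independent centered vectors in $\R^d$, whose third
absolute moments add up to $\beta$, can be coupled with a centered Gaussian
vector of the same covariance so that they differ by more than $\varepsilon$
with probability at most $C_d(\beta/\varepsilon^3)^{1/2}$. Cutting time into
sufficiently short intervals writes $\Sigma^{-1/2}\Gamma$ as such a sum, with
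$\beta\lesssim\sup|\Sigma^{-1/2}f_j|$. We obtain a centered Gaussian vector
$\Gamma'$ with covariance $\Sigma$ such that
\[
 \Omega_N=\{|\Sigma^{-1/2}(\Gamma-\Gamma')|\le(\log N)^{-5}\}
\]
holds whp. We realize $\sqrt NG_N$ as $\Gamma'$ plus independent Brownian
integrals over the intervals $[\ell_j',\ell_j]$.

\smallskip
\noindent\textbf{The basic estimate.}
Let $D_U(t)=\sup_{t\le s\le t+1}|\tilde X_U(s)-z_U(s)|$. We claim that for each
$\eta\in(0,1)$,
\begin{equation}\label{key}
 \E[D_U(t)^2;\Omega_N]\lesssim b_U(t)^{1+\eta}+(\log N)^{-10}b_U(t)^2
 \qquad(t\le H-1).
\end{equation}
In the proof all vectors are restricted to $U$, and $b=b_U(t)$. Write
\begin{equation}\label{split}
 \tilde X(t)-z(t)=e^{tA}(\Gamma-\Gamma')+\big(\Lambda(t)-e^{tA}\Gamma\big)
 +e^{tA}\big(\Gamma'-\sqrt NG_N\big)+R(t).
\end{equation}
The Hilbert-Schmidt norm of $e^{tA}\Sigma^{1/2}$ is at most $b$, so the first
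term is at most $(\log N)^{-5}b$ on $\Omega_N$.

For the next two terms put $n=Nm_j(t)\lesssim b$ and
\[
 \phi(s)=|e^{(t-s)A}\Pi_\rho a_j|^2Nm_j(s)
 \lesssim n(1+|t-s|)^Ce^{(2\re\rho+\lambda_j)(t-s)}.
\]
Their second moments are bounded, up to a constant, by a sum of integrals of
$\phi$, one for each pair $(\rho,j)$ with $\Pi_\rho a_j\ne0$. If
$\re\rho<-\lambda_j/2$, the range of integration is $[0,t]$ and the integral
is $O(n)$. Otherwise the range is $[\min(t,\ell_j'),\max(t,\ell_j)]$.

If $\re\rho>-\lambda_j/2$, the part $s\ge t$ contributes $O(n)$. By
\eqref{jordan} and \eqref{low}, the part $s\ge\ell_j'$ contributes at most
\[
 CN|e^{tA}a_j|^2\int_{\ell_j'}^\infty(1+s)^Ce^{-(2\re\rho+\lambda_j)s}ds
 \lesssim N^{-c}b^2 .
\]
If $\re\rho=-\lambda_j/2$, the integral is
$\lesssim n(|t-\ell_j|+(\log\log N)^2)^C$, where
$n\asymp(1+t)^{k_j}e^{\lambda_j(\ell_j-t)}$. This is $O(n^{1+\eta})$ for
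$t<\ell_j'$, and $o(1)$ for $t>\ell_j+(\log\log N)^2$. In between it is
$\lesssim n^{1-\eta}(n\log N)^\eta\lesssim b^{1+\eta}$, by \eqref{lowlog}. So
these two terms obey the bound in \eqref{key}. It also follows that
$\E|\Lambda(t)|^2\lesssim b^2$.

The last term $R$ takes its values in the range $V$ of $A_U$. Let $\alpha$ be
the largest real part of an eigenvalue of $A_U$ on $V$. By \eqref{low},
$Ne^{2\alpha t}\lesssim b^2$. For $\gamma>2\alpha$ there are $\varepsilon>0$ and
a positive definite quadratic form $Q$ on $V$ with
$\nabla Q(v)\cdot Av\le(\gamma-\varepsilon)Q(v)$. Hence
\[
 \frac{d}{dt}\E Q(R)\le(\gamma-\varepsilon)\E Q(R)+C\,\E|\tilde X-Nm| .
\]
Since $C|R|\le\varepsilon Q(R)+O(1)$, this gives
\begin{equation}\label{Rint}
 \E|R(t)|^2\lesssim\int_0^te^{\gamma(t-s)}
 \Big(1+|e^{sA}(x_N-Nx)|+(\E|\Lambda(s)|^2)^{1/2}\Big)ds .
\end{equation}
By \eqref{mean}, the convolution
$\E|\Lambda(s)|^2=N\sum_j\int_0^s|e^{(s-s')A}a_j|^2m_j(s')\,ds'$ has order
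$N(1+s)^{2p}e^{2\kappa_0s}$ for $s\ge1$, for some $p$ and $\kappa_0$. So the
parenthesis in \eqref{Rint} is bounded by a multiple of the sum of the
functions
\[
 1,\qquad|e^{sA}\Pi_\rho(x_N-Nx)|,\qquad\sqrt N(1+s)^pe^{\kappa_0s}.
\]
Each such function $f$ satisfies $f(0)\lesssim N^{1-\delta}$ and
$f(t)\lesssim b$. It also has a rate $\kappa$, independent of $N$, with
$f(s)\lesssim(1+|s-s'|)^Ce^{\kappa(s-s')}f(s')$ for all $s,s'\ge0$. Choose
$\gamma$ different from these rates and so close to $2\alpha$ that
$e^{(\gamma-2\alpha)H}\le N^{\delta/2}$. If $\kappa>\gamma$, then $f$
contributes $O(f(t))=O(b)$ to \eqref{Rint}. If $\kappa<\gamma$, it contributes
$O(e^{\gamma t}f(0))=O(N^{-\delta/2}b^2)$.

We have bounded all terms of \eqref{split} at a fixed time, and found along the
way that $\E\hat X_j(t)\lesssim b$. By Doob's inequality, the noise during
$[t,t+1]$ adds only $O(b)$ to the second moment of the supremum. This proves
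\eqref{key}.

\subsection{The absorption time}

We show next that, for all $\varepsilon,L>0$,
\begin{equation}\label{unif}
 |X_U(t)-z_U(t)|\le\varepsilon|z_U(t)|+O_P(1)
 \qquad\text{for all }t\le\min(\tau,T+L).
\end{equation}
Put $\varepsilon_t=b_U(t)^{-1/8}+(\log N)^{-2}$. By \eqref{key} with
$\eta=3/8$, the event $\Omega_N\cap\{D_U(t)>\varepsilon_t^2b_U(t)\}$ has
probability $O(\varepsilon_t)$. Together with \eqref{anti}, this yields
\begin{equation}\label{bad}
 \Pp\big(\Omega_N\cap\{D_U(t)>\varepsilon_t(1+|z_U(t)|)\}\big)
 \lesssim\varepsilon_t .
\end{equation}
If $U$ is not stable, then $b_U\gtrsim\sqrt N$ by \eqref{low}. Summing
\eqref{bad} over the integers $t\le H-1$ proves \eqref{unif}. Summing
\eqref{anti} shows also that $\min_{t\le H}|z_U(t)|\to\infty$ in probability.

If $U$ is stable, put $z^\circ=z_U-\Pi_0z_U$. Then
$|z^\circ(t+s)|\lesssim e^{-cs}|z^\circ(t)|$ for $s\ge0$. Let $t^*$ be the first
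time with $\E|z^\circ|^2=1$; it is at most $H/2$ for large $C_0$. The sum of
$\varepsilon_t$ over the integers $t\le t^*-L'$ is $O(e^{-cL'})+o(1)$, so
\eqref{bad} covers these times when $L'$ is large. On any fixed number of unit
intervals around $t^*$, the inequality in \eqref{unif} follows directly from
\eqref{key} and \eqref{anti}. If $U$ meets $I$, this suffices, because
$|z^\circ(T)|\gtrsim1$ by \eqref{gap}, and hence $T\le t^*+O_P(1)$. If all
colors of $U$ are free, then $\tilde X_U(t^*)$ and $z_U(t^*)$ are $O_P(1)$.
Afterwards $z_U$ decays, and $u'\cdot X_U$ is a nonnegative supermartingale for
$u'=-(A_U^{\mathsf T})^{-1}(1,\dots,1)^{\mathsf T}>0$. Both therefore stay
$O_P(1)$, and \eqref{unif} is proved.

Suppose that $i\in I$ reaches its wall at time $\tau\le T-L$, where $L\ge1$, and
let $U=U(i)$. By \eqref{unif}, $\tau\ge1$ whp. Then \eqref{comp} gives
$z_i(\tau)\ge c_1|z_U(\tau)|$, and \eqref{unif} forces $|z_U(\tau)|=O_P(1)$. So
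$U$ must be stable. But then
$|z_U(\tau)|\gtrsim e^{cL}|z^\circ(T)|\gtrsim e^{cL}$. Hence
$\tau\ge T-O_P(1)$.

Conversely, let $z_i(T)=1$ with $i\in I$, let $U=U(i)$, and suppose that
$\tau>T+1$. Since $X_U\ge0$ on $[T-1,T+1]$, \eqref{unif} and \eqref{comp} force
$|z_U(T)|=O_P(1)$. So $U$ is stable and $|X_U(T)|=O_P(1)$. From each of the
finitely many states with $|X_U|\le K$, absorption is almost sure. The strong
Markov property at the first visit to these states gives $\tau\le T+O_P(1)$.

Finally, both arguments work with any $h>0$ in place of $L$ and $1$ up to the
conclusion $|z_U|=O_P(1)$. Thus $|\tau-T|>h$ requires
$|z_{U(i)}(T)|=O_P(1)$ for some $i\in I$. We have proved the following.

\begin{theorem}\label{Tapprox}
Assume \textup{(H1)--(H3)} and \eqref{start}, with $x$ critical. The urn and
the perturbed flow \eqref{flow} can be coupled so that $\tau-T=O_P(1)$ and, for
every color $i$ and every $\varepsilon>0$,
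\[
 |X_i(t)-z_i(t)|\le\varepsilon|z_{U(i)}(t)|+O_P(1)
 \qquad\text{for all }t\le\tau .
\]
If $|z_{U(i)}(T)|\to\infty$ in probability for all $i\in I$, then $\tau-T\to0$
in probability.
\end{theorem}

\section{The last balls}

To describe colors with boundedly many balls, we start an urn at time
$-\infty$. In this section $A$ is the matrix of an urn on a set $S$ of colors,
possibly with no absorbing color, and $y'=Ay$ on $\R$. We assume that
\begin{equation}\label{entr}
 y_j(s)=e^{-(\nu_j+o(1))s}\quad(s\to-\infty),\qquad
 |e^{tA}a_j|\lesssim e^{-(1/2+4\eta)\nu_jt}\quad(t\ge0),
\end{equation}
where $0<\eta<\frac18$ and $0<\nu_j\le\nu_i$ for $j\in U(i)$. The urn stays in
one coset $\mathcal C$ of $A\Z^S$. On this coset $\Pi_0$ is constant, and we
assume that its value is $\Pi_0y(0)$. Call $p\in\mathcal C$
\emph{$(L,k)$-close} if
\[
 |p_j-y_j(-L)|\le e^{(1/2+k\eta)\nu_jL}\qquad(j\in S).
\]
Such states exist for large $L$, since $\mathcal C$ comes within bounded
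distance of $y(-L)$.

\smallskip
\noindent\textbf{A moment bound.}
Let $\chi\ge1$ satisfy $\chi(s')\le\chi(s)e^{(1/2+3\eta)(s-s')}$ for
$-L\le s'\le s\le0$. Consider a square integrable process
\[
 \Delta(s)=e^{(s+L)A}\Delta(-L)+\sum_j\int_{-L}^se^{(s-s')A}a_j\,d\Xi_j(s'),
\]
with $\Pi_0\Delta(-L)=0$ and $|\Delta_j(-L)|\le2\chi(-L)^{\nu_j}$. Suppose the
$\Xi_j$ are orthogonal martingales whose brackets have density at most
$C\chi^{2\nu_j}+|\Delta_j|$. Then, uniformly in $L$,
\begin{equation}\label{mom}
 \E\Delta_i(s)^2\lesssim\chi(s)^{2\nu_i}\qquad(-L\le s\le0).
\end{equation}
Indeed, column $j$ of $e^{tA}-\Pi_0$ is $-\int_t^\infty e^{sA}a_j\,ds$. It obeys
the same bound as $e^{tA}a_j$, and its entry $i$ vanishes unless $j\in U(i)$.
So $|\E\Delta_i(s)|\lesssim\chi(s)^{\nu_i}$. If $K$ is the supremum over $i,s$
of $\E\Delta_i(s)^2/\chi(s)^{2\nu_i}$, the variance of $\Delta_i(s)$ is at most
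\[
 C(1+\sqrt K)\sum_{j\in U(i)}\int_{-L}^se^{-(1+8\eta)\nu_j(s-s')}
 \chi(s')^{2\nu_j}ds'\lesssim(1+\sqrt K)\chi(s)^{2\nu_i}.
\]
Thus $K\lesssim1+\sqrt K$, which proves \eqref{mom}.

Start the urn at time $-L$ in an $(L,k)$-close state, with $k\in\{1,2\}$. Apply
\eqref{mom} to $\Delta=X-y$, continued along the flow after absorption, with
$\chi(s)=e^{-(1/2+k\eta)s}$. Doob's and Chebyshev's inequalities, summed over
unit intervals, give
\begin{equation}\label{tube}
 |X_j(s)-y_j(s)|\le e^{-(1/2+(k+1)\eta)\nu_js}\qquad(j\in S,\ -L\le s\le-L_1)
\end{equation}
with probability $1-O(e^{-cL_1})$, uniformly in $L\ge L_1$. Since
$\frac12+3\eta<1$, all counts are then large and no absorption occurs before
time $-L_1$.

\smallskip
\noindent\textbf{Forgetting the initial state.}
We couple two urns started at time $-L$ in $(L,2)$-close states. The coupling
has a contracting stage and an independent stage, as in the work of Barbour,
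Luczak and Xia on processes near equilibrium \cite{BLX}.

At first, color $j$ is drawn simultaneously in both urns at the smaller of
their two rates. Apply \eqref{mom} to their difference $\Delta$, continued along
the flow if either urn is absorbed, with
\[
 \chi(s)=\max\big(1,\ e^{(1/2+2\eta)L-(1/2+3\eta)(s+L)}\big).
\]
At time $s_1=-\eta L/(\frac12+3\eta)$ we have $\chi=1$. So whp
$\Delta(s_1)=A\xi$, with an integer vector $\xi=O_P(1)$.

From then on, we raise $\xi_j$ by one at each draw of color $j$ in the first
urn, and lower it by one at each such draw in the second. This preserves
$\Delta=A\xi$. Color $j$ is drawn independently in the two urns while
$\xi_j\neq0$, and as in the first stage while $\xi_j=0$. By \eqref{tube}, all
counts tend to infinity on $[s_1,s_1+1]$. While $\xi$ is bounded, a zero
coordinate therefore moves at a bounded rate. A nonzero coordinate moves at a
diverging rate, up or down with probability $\frac12+o(1)$. As simple random
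walk is recurrent, $\xi$ reaches $0$ before time $s_1+1$ whp. The urns agree
from then on.

For $L'\ge L$, \eqref{tube} shows that an urn started in an $(L',1)$-close
state is $(L,2)$-close at time $-L$ with probability $1-O(e^{-cL})$. So the laws
in the next theorem form a Cauchy family.

\begin{theorem}\label{Tentr}
Assume \eqref{entr}, and start the urn at time $-L$ in an $(L,1)$-close state.
For each $s_0$, the joint law of its absorption time and of its path on
$[s_0,\infty)$ converges in total variation as $L\to\infty$. The convergence is
uniform in the initial state, and over families of $y$ that satisfy
\eqref{entr} uniformly. The limit depends only on $y$ and $\mathcal C$.
\end{theorem}

We call the limit the \emph{entrance process} along $y$.

\section{The final state}

\subsection{One time window}

We return to the setting of Theorem~\ref{Tapprox}. A \emph{window} is a
deterministic sequence $t_N\asymp\log N$; we enlarge $C_0$ so that $t_N\le H/2$.
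Choose scales $n_i\asymp b_{U(i)}(t_N)$, and suppose that $n_i=1$ for $i$ in a
set $S$ and $n_i\to\infty$ for $i\notin S$. Then $S$ is autonomous, and it is
stable by \eqref{low}. The Gaussian functions
\[
 y^N_i(s)=z_i(t_N+s)/n_i
\]
are tight in a finite-dimensional space. Since $\Pi_0x_{N,S}=\Pi_0z_S(t_N)$ is
bounded, $x_{N,S}$ visits only finitely many cosets of $A_S\Z^S$. Along a
subsequence, we may thus assume that this coset is fixed and that
\begin{equation}\label{conv}
 (y^N,\,T-t_N)\xrightarrow{(d)}(y,\theta),\qquad\theta\in[-\infty,\infty].
\end{equation}
We study the event $\theta>-\infty$, assuming that it has positive probability.
Convergence ``on $\theta>-\infty$'' means convergence restricted to
$\{T>t_N-L\}$, as $N\to\infty$ and then $L\to\infty$. By Theorem~\ref{Tapprox},
we may use $\{\tau>t_N-L\}$ instead.

On $(-\infty,\theta)$ we have $y\ge0$, and $y_i\ge1$ for $i\in I\cap S$. By
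\eqref{comp} and \eqref{anti}, $y_i>0$ there for $i\notin S$. Also
$y_j(s)\asymp|y_{U(j)}(s)|$ as $s\to-\infty$ for $j\in S$.

\smallskip
\noindent\textbf{The colors in $S$.}
A linear functional of $y$ vanishes with probability zero or one. So
$S_0=\{j\in S:y_{U(j)}\equiv0\}$ is a deterministic autonomous set of free
colors. The expected size of its urn at time $t_N-L$ tends to zero, so whp it
is empty from then on. As $A_{S_0}$ is invertible, the colors of
$S'=S\setminus S_0$ then lie in a fixed coset of $A_{S'}\Z^{S'}$, on which
$\Pi_0$ takes the value $\Pi_0y_{S'}$.

We verify \eqref{entr} on $S'$. For $j\in S'$ put $U=U(j)$. Among the
eigenvalues with $\Pi_{\rho'}y_U\ne0$, choose $\rho'$ with the smallest real
part, and call this real part $-\nu_j$. Stability gives $\nu_j\ge0$. If
$\nu_j=0$, then $y_U$ is a constant nonzero null vector of $A_U$. This is
impossible if all colors of $U$ are free, and contradicts \eqref{gap}
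otherwise. Thus $\nu_j>0$. The monotonicity of the $\nu_j$ and the first half of
\eqref{entr} follow.

For the second half, suppose that $(\Pi_\rho a_j)_S\neq0$ with
$\re\rho\ge-\nu_j/2$. By \eqref{low},
\begin{equation}\label{spec}
 Ne^{-\nu_jt_N}\le Ne^{2t_N\re\rho}\lesssim1 .
\end{equation}
Hence $\Pi_{\rho'}(z_U-Nm_U)(t_N)=O_P(N^{-\delta}(\log N)^C)$, and therefore
$N|\Pi_{\rho'}m_U(t_N)|\gtrsim1$. This gives
$Ne^{-\nu_jt_N}\gtrsim(\log N)^{-C}$ and, by \eqref{mean} and \eqref{low},
$Nm_j(t_N)\asymp1$. Comparing with \eqref{spec}, we find
$\lambda_j=\nu_j=-2\re\rho$. Now \eqref{lowlog} gives
$b_S(t_N)^2\gtrsim\log N$, a contradiction. So \eqref{entr} holds for small
$\eta$.

For $j\in S'$ we have $\limsup_Nb_{U(j)}(t_N-L)\le e^{(\nu_j+o(1))L}$. By
\eqref{key}, on $\{\tau>t_N-L\}$ the state $X_{S'}(t_N-L)$ is thus $(L,1)$-close
to $y^N_{S'}$, except with a probability that vanishes as $N\to\infty$ and then
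$L\to\infty$.

\smallskip
\noindent\textbf{Conditioning on $y$.}
Since $G_N$ depends on the whole history, we must check that $y^N$ is
asymptotically determined by the past. For $L'\ge L$, on $\{\tau>t_N-L\}$,
compare $z(t_N+s)$ with $e^{(s+L')A}X(t_N-L')$. For $i\notin S$ their
coordinates differ by $o_P(n_i)$, by \eqref{key}. On $S$ the difference is
\[
 \big(e^{(s+L')A}-\Pi_0\big)(X_S-z_S)(t_N-L').
\]
By closeness and \eqref{entr}, this tends to zero in probability as
$N\to\infty$ and then $L'\to\infty$. So $y^N$ is approximated arbitrarily well by
functions of the urn before time $t_N-L$.

We may therefore use the Markov property at time $t_N-L$, let $N\to\infty$, and
then apply Theorem~\ref{Tentr}. On $\theta>-\infty$, the urn on $S$ converges,
jointly with $y^N$, to a process $Y$. Given $y$, this is the entrance process
along $y_{S'}$, extended by zero on $S_0$.

\smallskip
\noindent\textbf{The other colors.}
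For $i\notin S$, Theorem~\ref{Tapprox} gives $X_i(t_N+s)/n_i-y_i^N(s)\to0$,
locally uniformly until absorption. Let $\theta'\in[\theta,\infty]$ be the first
zero of any $y_i$ with $i\in I\setminus S$. None of these colors reaches its wall
before $t_N+\theta'-o_P(1)$. If $y_i(\theta')=0$, then the urn cannot still be
running at time $t_N+\theta'+h$ for fixed $h>0$. For in that case all coordinates
of $z_{U(i)}$ would be at least $-o_P(n_i)$ within distance $h$ of
$t_N+\theta'$, and \eqref{comp} and \eqref{anti} would give $y_i(\theta')>0$.

Let $\tau^*$ be the minimum of $\theta'$ and the absorption time of $Y$, and put
\begin{equation}\label{final}
 X_i^*=Y_i(\tau^*)\quad(i\in S),\qquad X_i^*=y_i(\tau^*)\quad(i\notin S).
\end{equation}
Almost surely $Y$ does not jump at $\theta'$. Call $y$ \emph{fatal} if $S$ meets
$I$, or if some $y_i$ with $i\in I\setminus S$ has a real zero. A stable urn with
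an absorbing color is almost surely absorbed, so $\tau^*<\infty$ exactly when
$y$ is fatal. This proves the next theorem.

\begin{theorem}\label{Twindow}
In the setting of Theorem~\ref{Tapprox}, assume \eqref{conv} and fix the coset
of $x_{N,S}$. On $\theta>-\infty$, and jointly with $y^N\to y$, we have
$\tau-t_N\xrightarrow{(d)}\tau^*$. On the part of this event where $y$ is fatal,
we have moreover $(X_i(\tau)/n_i)_i\xrightarrow{(d)}X^*$, again jointly.
\end{theorem}

\subsection{All time windows}

Let now $x_N=Nx+O(1)$. Fix a color $i$ and put $U=U(i)$. By \eqref{flow},
$(e^{tA}G_N)_U$ is a sum of terms $e^{\rho t}V_{\rho,j}(t)$, where
\[
 V_{\rho,j}(t)=\int_0^{\ell_j}\pi_{\rho,j}(t-s)e^{-\rho s}\sqrt{m_j(s)}\,dW_j(s),
 \qquad\pi_{\rho,j}(t)=(e^{t(A-\rho)}\Pi_\rho a_j)_U .
\]
The sum is over the pairs with $\re\rho\ge-\lambda_j/2$ and
$\pi_{\rho,j}\ne0$. Each $\pi_{\rho,j}$ is a polynomial, and we set
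\[
 q(\rho,j)=\begin{cases}\deg\pi_{\rho,j},&\re\rho>-\lambda_j/2,\\
 \deg\pi_{\rho,j}+(k_j+1)/2,&\re\rho=-\lambda_j/2.\end{cases}
\]
Let $-\mu_i$ be the largest $\re\rho$ among these pairs, and $q_i$ the largest
$q(\rho,j)$ with $\re\rho=-\mu_i$. The orders of magnitude of the mean and of
the noise are
\begin{equation}\label{amp}
 B_i(t)=N(\log N)^{k_i}e^{-\lambda_it},\qquad
 \hat B_i(t)=\sqrt N(\log N)^{q_i}e^{-\mu_it},
\end{equation}
with $\hat B_i=0$ if there is no pair.

\smallskip
\noindent\textbf{Expansion of the flow.}
The polynomials $a\mapsto(\log N)^{-q(\rho,j)}V_{\rho,j}(a\log N)$ converge in
distribution, jointly for all $i,\rho,j$. If $\re\rho>-\lambda_j/2$, they
converge in $L^2$ to $a^{q(\rho,j)}$ times a nonzero Gaussian vector. In the
case of equality, write $m_j(s)=s^{k_j}e^{-\lambda_js}(p_j(s)+o(1))$, where
$p_j\ge c$ is a trigonometric polynomial, and rescale $s$ by $\log N$. The
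covariances then converge by the Riemann-Lebesgue lemma, and the variance has a
positive limit for every $a$. Terms of the two kinds are asymptotically
independent, since the range $s\le\sqrt{\log N}$ is dominant for the first kind
and negligible for the second.

By Skorokhod's representation, we may take this convergence to be almost sure
when studying $z$. Then, uniformly for $c\log N\le t\le H$,
\begin{equation}\label{expand}
 z_U(t)=Nm_U(t)+\hat B_i(t)\Big(\sum_{\re\rho=-\mu_i}
 e^{\ii t\im\rho}\,g_\rho\Big(\frac t{\log N}\Big)+o(1)\Big)+v_N+o(1),
\end{equation}
where the $g_\rho$ are Gaussian polynomials with values in the range of
$\Pi_\rho$. If $U$ is stable, then $v_N=\Pi_0x_{N,U}=O(1)$. If not, then
$\mu_i\le0$ and $(e^{tA}(x_N-Nx))_U=o(\hat B_i(t))$, so we take $v_N=0$. For each
fixed $a>0$, the family $g(a)=(g_\rho(a))_\rho$ is almost surely nonzero. The
convergence of the covariances gives $b_U\asymp\max(1,B_i,\hat B_i)$ in this
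range of $t$.

Possible random zeros of $g$ do not matter. If only terms of the first kind
contribute, then $g(a)=a^{q_i}g(1)$ has no positive zero. Otherwise
$\mu_i=\lambda_j/2$ for some $j\in U$. Since $\lambda_j\ge\lambda_i$, the
relation $\hat B_i(t)\gtrsim\max(1,B_i(t))$ then forces $t/\log N$ to tend to the
fixed number $1/\lambda_j$.

\smallskip
\noindent\textbf{Location of $T$.}
Let $t_N^{(1)}<\dots<t_N^{(p)}$ be the positive break points of the piecewise
linear functions
\begin{equation}\label{breaks}
 t\mapsto\log\max\big(1,B_i(t),\hat B_i(t)\big),\qquad i\in I .
\end{equation}
For large $N$ their number $p\le2|I|$ is constant. Each has the form
$a\log N+a'\log\log N$, with $1/a\in\{\lambda_i,\ 2\mu_i,\ 2(\lambda_i-\mu_i)\}$
for some $i\in I$. Their mutual distances tend to infinity.

We claim that $T$ is almost surely within bounded distance of these windows.
Otherwise, along a subsequence, the distance diverges and $z_i(T)=1$ for a fixed
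$i\in I$. Then one of $1$, $B_i(T)$, $\hat B_i(T)$ exceeds the other two by a
diverging factor. If it is $1$, then $U=U(i)$ is stable and
$z_U(T)-\Pi_0z_U(T)\to0$, contrary to \eqref{gap}. In the other two cases
\eqref{expand} gives $|z_U(T)|\to\infty$. Along a further subsequence,
$z_U(T+s)/|z_U(T)|$ tends to a real exponential times a vector of trigonometric
polynomials. This limit is nonnegative for $s\le0$, hence for all $s$ by almost
periodicity. By \eqref{comp}, its coordinate $i$ is positive at $0$. This
contradicts $z_i(T)=1$.

\smallskip
\noindent\textbf{The choice of the window.}
In window $k$ we use the scales
\begin{equation}\label{scales}
 n_i^{(k)}=\max\big(1,B_i(t_N^{(k)}),\hat B_i(t_N^{(k)})\big)
 =N^{\alpha_{ik}}(\log N)^{\beta_{ik}},\qquad S_k=\{i:n_i^{(k)}=1\}.
\end{equation}
Call a sequence of integers $N$ \emph{regular} if, for every $k$, the coset of
$x_{N,S_k}$ is constant and the phases $\exp(\ii t_N^{(k)}\im\rho)$ converge for
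all eigenvalues $\rho$. Every sequence has a regular subsequence. Along a regular
sequence, \eqref{expand} shows that the rescaled flows converge jointly to
Gaussian limits $y^{(1)},\dots,y^{(p)}$.

Take any subsequential joint limit of these flows and of the differences
$T-t_N^{(k)}$. Exactly one of the limiting differences is finite, and the
earlier ones are $+\infty$. By Theorems~\ref{Tapprox} and~\ref{Twindow}, its
index is the first $k$ for which $y^{(k)}$ is fatal. This description does not
depend on the subsequence, and our main result follows.

\begin{theorem}\label{Tmain}
Assume \textup{(H1)--(H3)}, and let $x_N=Nx+O(1)$ with $x$ critical. Then $\tau$
lies within $O_P(1)$ of one of the at most $2|I|$ break points $t_N^{(k)}$ of
\eqref{breaks}.

Along any regular sequence, the perturbed flow, rescaled at these times by
\eqref{scales}, has Gaussian limits $y^{(1)},\dots,y^{(p)}$. Almost surely one
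of them is fatal. Let $K$ be the first fatal index, and define
$(\tau^{*(k)},X^{*(k)})$ from $y^{(k)}$ as in \eqref{final}. Then, for each $k$
and each continuous $\varphi$ with compact support,
\[
 \E\,\varphi\Big(\tau-t_N^{(k)},\
 \Big(\frac{X_i(\tau)}{N^{\alpha_{ik}}(\log N)^{\beta_{ik}}}\Big)_{i\le r}\Big)
 \longrightarrow\E\big[\varphi(\tau^{*(k)},X^{*(k)});\,K=k\big].
\]
\end{theorem}

By \eqref{anti}, the scales are sharp: if $n_i^{(k)}\to\infty$, the colors of
$U(i)$ together have exactly this order in probability when the urn stops in
window $k$.

\section{The OK Corral with $r$ groups}\label{Sok}

Let $r\ge2$, let $M\le0$ be irreducible, and let all colors be absorbing. Let
$\lambda$ be the Perron eigenvalue of $-A$, with positive right and left
eigenvectors $v$ and $u$. If $x$ is critical, then $e^{\lambda t}m(t)$ is
positive and has constant $u$-weight, so it is bounded. Since
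$x=e^{-t(A+\lambda)}e^{\lambda t}m(t)$, the Perron-Frobenius theorem shows that
$x$ is a multiple of $v$. We take $x_N=Nv+O(1)$, so that $m(t)=e^{-\lambda t}v$.

Restrict $A$ to its range. Let $-\sigma\lambda$ be the largest real part of an
eigenvalue of this restriction, and $\kappa$ the size of its largest Jordan
block with that real part.

\smallskip
\noindent\textbf{The case $\sigma\le\frac12$.}
Here $\mu_i=\sigma\lambda$ and $q_i=q$ for all $i$, where $q=\kappa-1$ if
$\sigma<\frac12$ and $q=\kappa-\frac12$ if $\sigma=\frac12$. The first window
and its scale are
\[
 t_N=\frac{\frac12\log N-q\log\log N}{(1-\sigma)\lambda},\qquad
 n=N^{\frac{1-2\sigma}{2-2\sigma}}(\log N)^{\frac q{1-\sigma}} .
\]
In this window $y(s)=e^{-\lambda s}v+e^{-\sigma\lambda s}g(s)$, where $g$ is a
nonzero vector of Gaussian trigonometric polynomials with $u\cdot g=0$. Some
coordinate of $g$ is below a negative constant at arbitrarily large times. So
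$y$ is almost surely fatal.

If the eigenvalues with real part $-\sigma\lambda$ are real, then $g$ is
constant. The first zero $\theta'$ of $y$ is then given by
$e^{-(1-\sigma)\lambda\theta'}=\xi$, where $\xi=\max_i(-g_i/v_i)$. If moreover
$\kappa=1$, then \eqref{flow} shows that $g$ has covariance
\begin{equation}\label{cov}
 \frac{c_\sigma}\lambda\,\Pi A\diag(v)(\Pi A)^{\mathsf T},\qquad
 \Pi=\Pi_{-\sigma\lambda},
\end{equation}
with $c_\sigma=1/(1-2\sigma)$ for $\sigma<\frac12$ and $c_{1/2}=1$.

\smallskip
\noindent\textbf{The case $\sigma>\frac12$.}
Now $G_N=0$, the only window is $\lambda^{-1}\log N$, and all scales are $1$. For
$\det M\ne0$ we can identify the entrance process by time reversal, which
Kingman and Volkov \cite{KV} used for the classical model.

Put $d=(-a_{jj})_j$. For a nonabsorbing state $k$, let $Z$ be the growing urn
with matrix $-M$, in continuous time, started from $k+d$. The martingale
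$e^{tA}Z(t)$ is bounded in $L^2$, because
$\int_0^\infty|e^{sA}|^2e^{\lambda s}ds<\infty$. Call its limit $Z_k^\infty$. The
step $p\to p+a_j$ of $X$ and the step $p+a_j+d\to p+d$ of $Z$ both have rate
$p_j$. The total rate of $Z$ at $p+d$ exceeds that of $X$ at $p$ by $-\tr A$.
Paths ending in $k$ avoid the walls, since counts only decrease. Reversing paths
therefore gives
\[
 \Pp\{Z(L)=p+d\}=e^{L\tr A}\,\Pp\{X(L)=k\mid X(0)=p\}.
\]
For $\omega$ in the half-space $u\cdot\omega>0$, the path $e^{sA}\omega$
satisfies \eqref{entr} with $\nu_j=\lambda$, locally uniformly in $\omega$. Let
$h_k(\omega)$ be the probability that its entrance process in the coset of $k$ is
at $k$ at time $0$. By Theorem~\ref{Tentr}, the last probability in the display
is $h_k(\omega)+o(1)$ whenever $p=e^{-LA}\omega+O(1)$, locally uniformly. As the
same $p$ serves for all nearby $\omega$, the function $h_k$ is continuous.

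The points $e^{LA}(p+d)$, $p\in k+A\Z^r$, form a translated lattice with
vanishing mesh and cell volume $e^{L\tr A}|\det M|$. Riemann sums now show that
$Z_k^\infty$ has the continuous density $f_k=h_k/|\det M|$ on the half-space.
Thus the entrance process along $e^{-\lambda s}v$ is at $k$ at time $s$ with
probability $|\det M|f_k(e^{-\lambda s}v)$. Summing over the last draw completes
the proof of the following theorem.

\begin{theorem}\label{Tok}
Let $M\le0$ be irreducible, let all $r\ge2$ colors be absorbing, and let
$x_N=Nv+O(1)$.

If $\sigma\le\frac12$, the number of survivors has, in probability, the exact
order
\[
 n=N^{\frac{1-2\sigma}{2-2\sigma}}(\log N)^{\frac{\kappa-1}{1-\sigma}}
 \quad\big(\sigma<\tfrac12\big),\qquad
 n=(\log N)^{2\kappa-1}\quad\big(\sigma=\tfrac12\big).
\]
Along regular sequences, $X(\tau)/n$ converges in distribution to the first
point of the curve $e^{-\lambda s}v+e^{-\sigma\lambda s}g(s)$ on the boundary of
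the orthant. If the eigenvalues with real part $-\sigma\lambda$ are real, then
along all $N$,
\[
 \frac{X(\tau)}n\xrightarrow{(d)}\xi^{\frac1{1-\sigma}}\Big(v+\frac g\xi\Big),
 \qquad\xi=\max_i\frac{-g_i}{v_i}.
\]

If $\sigma>\frac12$, then $X(\tau)$ converges in distribution without
normalization when $x_N$ stays in one coset of $A\Z^r$. If also $\det M\ne0$,
then for each absorbing state $k$ in this coset,
\[
 \Pp\{X(\tau)=k\}\longrightarrow|\det M|\sum_j(k_j-a_{jj})
 \int_{-\infty}^\infty f_{k-a_j}(e^{-\lambda s}v)\,ds,
\]
where the sum is over those $j$ for which $k-a_j$ is not absorbing.
\end{theorem}

The threshold $\frac12$ is the same as for growing urns \cite{Jan2004}. There,
however, the phase is decided by the eigenvalue whose real part is nearest to
the Perron eigenvalue. Here it is decided by the farthest one.

\smallskip
\noindent\textbf{Symmetric groups.}
Suppose that each draw removes $c\ne1$ balls of its own color and one ball of
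every other color, and start with $N$ balls of each. Then
$\sigma=(c-1)/(c+r-1)$. For $0\le c\le r$, \eqref{cov} gives
\[
 \frac{X_1(\tau)+\dots+X_r(\tau)}{N^{(r+1-c)/(2r)}}\xrightarrow{(d)}
 r\Big(\frac{|c-1|}{\sqrt{r+1-c}}\,\max_i(\bar\zeta-\zeta_i)\Big)^{(c+r-1)/r},
\]
where the $\zeta_i$ are independent standard normal variables with average
$\bar\zeta$. The case $r=2$, $c=0$ is Kingman's theorem \cite{Kin1999}. For
$c=r+1$ there are order $\log N$ survivors, and for $c>r+1$ their number is
tight.

\smallskip
\noindent\textbf{Three groups without a limit law.}
Let
\[
 M=-\left(\begin{smallmatrix}0&1&0\\0&0&1\\2&0&0\end{smallmatrix}\right),\qquad
 \lambda=2^{1/3},\qquad v=(\lambda^2,\lambda,1).
\]
Then $\sigma=-\frac12$ and $n=N^{2/3}$. For $\mu=\lambda e^{2\pi\ii/3}$, the
vector $u'=(1,\mu,\mu^2)$ is a left eigenvector of $-A$. We find
$u'\cdot y(s)=e^{-\mu s-\ii\psi}\zeta$, where $\psi$ is the limit of
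$(\log N)/(2\sqrt3)$ modulo $2\pi$ and $\zeta=\lim u'\cdot G_N$. By \eqref{flow},
\[
 \E\zeta^2=\frac{\mu^2(\lambda^2+\lambda\mu^2+\mu^4)}{\lambda-2\mu}\neq0 .
\]
The point $X^*=y(\theta')$ determines $\theta'$ through $u\cdot X^*$, and then
determines $e^{-\ii\psi}\zeta$. So its law varies with $\psi$. Thus
$X(\tau)/N^{2/3}$ is tight but does not converge, and the phases in
Theorem~\ref{Tmain} cannot be omitted.

\section{Two reducible urns}\label{Spills}

\subsection{The pills problem with $r$ sizes}

Here $a_{ii}=-1$, $a_{i,i+1}=1$ and $I=\{r\}$. Every $x>0$ is critical, with
$\lambda_i=1$, $k_i=r-i$ and $G_N=0$. The only window is $\log N$, where
$S=\{r\}$ and $y_i(s)=x_re^{-s}/(r-i)!$. The largest pills disappear
independently at rate one, so $\mathcal E=x_re^{-\tau^*}$ is standard
exponential. Theorem~\ref{Tmain} gives
\[
 \Big(\frac{(r-i)!\,X_i(\tau)}{(\log N)^{r-i}}\Big)_{1\le i<r}
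 \xrightarrow{(d)}(\mathcal E,\dots,\mathcal E).
\]
For $r=2$ this is the exponential law of \cite{HKP}.

\subsection{A random exponent}

Let all colors be absorbing, and take
\[
 M=-\left(\begin{smallmatrix}1&0&0\\0&2&0\\1&1&5\end{smallmatrix}\right),\qquad
 x_N=N(3,4,12).
\]
Then $m(t)=e^{-5t}x$ and $G_N\to(g_1,g_2,0)$, where $\E g_1^2=\frac54$,
$\E g_2^2=\frac{64}3$ and $\E g_1g_2=1$. To leading order,
\[
 z(t)=Ne^{-5t}(3,4,12)+\sqrt N\,(g_1e^{-t},\,g_2e^{-2t},\,0).
\]
The first three windows are $\frac18\log N$, $\frac16\log N$ and
$\frac15\log N$. The first is fatal when $g_1<0$, the second when $g_2<0$, and
the third always. Hence the total number of survivors has order
\[
 N^{3/8},\quad N^{1/3},\quad N^{3/10}\qquad
 \text{with limiting probabilities}\qquad
 \tfrac12,\quad\tfrac14-\vartheta,\quad\tfrac14+\vartheta,
\]
where $\vartheta=\frac1{2\pi}\arcsin\sqrt{3/80}$.

\section{Concluding remarks}

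For the urns considered here, the limit laws in the critical case come from two
sources: a Gaussian vector created while the urn is large, and an entrance
process that governs the last balls. The spectrum of $M$ and the direction $x$
decide how they combine.

Two restrictions remain. First, we assumed initial counts of comparable size,
whereas the exact formul{\ae} of \cite{HKP,KP1} also cover very unequal counts
for their two-color matrices. Second, the sign condition (H2) was used to prove
\eqref{comp}. Without it, the effects of two large colors on a small one can
cancel in the mean but not in the variance, and we expect further limit laws to
appear.

\begin{thebibliography}{00}

\bibitem{AK}
K.~B.~Athreya and S.~Karlin, Embedding of urn schemes into continuous time
Markov branching processes and related limit theorems, \emph{Annals of
Mathematical Statistics} 39, 1801--1817, 1968.

\bibitem{Bakhtin}
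Y.~Bakhtin, Noisy heteroclinic networks, \emph{Probability Theory and Related
Fields} 150, 1--42, 2011.

\bibitem{BCK}
A.~D.~Barbour, P.~Chigansky and F.~C.~Klebaner, On the emergence of random
initial conditions in fluid limits, \emph{Journal of Applied Probability} 53,
1193--1205, 2016.

\bibitem{BLX}
A.~D.~Barbour, M.~J.~Luczak and A.~Xia, Multivariate approximation in total
variation, I: equilibrium distributions of Markov jump processes, \emph{Annals
of Probability} 46, 1351--1404, 2018.

\bibitem{DJ}
M.~Drmota and M.~Javanian, Solutions of first order linear partial differential
equations related to urn models and central limit theorems, \emph{Proceedings
of AofA 2016}, arXiv:1605.04561.

\bibitem{EK}
S.~N.~Ethier and T.~G.~Kurtz, \emph{Markov processes. Characterization and
convergence}, John Wiley, New York, 1986.

\bibitem{FDP}
P.~Flajolet, P.~Dumas and V.~Puyhaubert, Some exactly solvable models of urn
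process theory, \emph{Discrete Mathematics and Theoretical Computer Science},
vol.~AG, 59--118, 2006.

\bibitem{HKP}
H.-K.~Hwang, M.~Kuba and A.~Panholzer, Analysis of some exactly solvable
diminishing urn models, \emph{Proceedings of FPSAC 2007}, arXiv:2212.05091.

\bibitem{Jan2004}
S.~Janson, Functional limit theorems for multitype branching processes and
generalized P\'olya urns, \emph{Stochastic Processes and their Applications}
110, 177--245, 2004.

\bibitem{Kin1999}
J.~F.~C.~Kingman, Martingales in the OK Corral, \emph{Bulletin of the London
Mathematical Society} 31, 601--606, 1999.

\bibitem{KV}
J.~F.~C.~Kingman and S.~E.~Volkov, Solution to the OK Corral model via
decoupling of Friedman's urn, \emph{Journal of Theoretical Probability} 16,
267--276, 2003.

\bibitem{Kuba}
M.~Kuba, On sampling without replacement and OK-Corral urn models,
arXiv:1003.1603, 2010.

\bibitem{KP1}
M.~Kuba and A.~Panholzer, Limiting distributions for a class of diminishing urn
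models, \emph{Advances in Applied Probability} 44, 87--116, 2012.

\bibitem{KP2}
M.~Kuba and A.~Panholzer, On death processes and urn models, arXiv:1110.2425,
2011.

\bibitem{Pittel}
B.~Pittel, An urn model for cannibal behavior, \emph{Journal of Applied
Probability} 24, 522--526, 1987.

\bibitem{Pollard}
D.~Pollard, \emph{A user's guide to measure theoretic probability}, Cambridge
University Press, Cambridge, 2002.

\bibitem{Turner}
A.~G.~Turner, Convergence of Markov processes near saddle fixed points,
\emph{Annals of Probability} 35, 1141--1171, 2007.

\bibitem{WM}
D.~Williams and P.~McIlroy, The OK Corral and the power of the law (a curious
Poisson kernel formula for a parabolic equation), \emph{Bulletin of the London
Mathematical Society} 30, 166--170, 1998.

\end{thebibliography}
\end{document}
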